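\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{maincor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf Localized connected sums of constant $\sigma_k$-curvature metrics\\ and exactly Delaunay ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $2\le 2k<n$. We show that a connected sum of Delaunay type solutions carries complete metrics of constant $\sigma_k$-curvature which are \emph{equal} to the original ones outside a compact set. The change can be confined to any connected open set that contains the gluing points and meets a neck or a bulge. More generally, we glue finitely or countably many arbitrary complete admissible solutions, with no assumption on their geometry at infinity, and we localize the gluing in any domain without a positive static potential. We also obtain solutions with any number of exactly Delaunay ends of arbitrary parameters.
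\end{abstract}

\section{Introduction and statement of the results}

The $\sigma_k$-Yamabe problem, introduced by Viaclovsky \cite{V}, is a fully nonlinear version of the search for metrics of constant scalar curvature. For a Riemannian manifold $(M,g)$ of dimension $n\ge3$, let
$$A_g=\tfrac1{n-2}\big(Ric_g-\tfrac1{2(n-1)}R_g\,g\big)$$
be the Schouten tensor, and let $\sigma_j(g)$ be the $j$-th elementary symmetric function of the eigenvalues of $g^{-1}A_g$. The metric is \emph{admissible} if $\sigma_1(g),\dots,\sigma_k(g)>0$. By a \emph{solution} we mean a smooth admissible metric such that
\begin{equation}\label{eq}
\sigma_k(g)=2^{-k}\tbinom nk .
\end{equation}
For existence in a conformal class on a closed manifold we refer to \cite{CGY,LL,STW}.

Our subject is complete noncompact solutions in the range $2\le2k<n$. The basic examples are the Delaunay type metrics on $\R\times\Sp$, which were classified by Chang, Han and Yang \cite{CHY} and describe isolated singularities \cite{HLT}. They are periodic and rotationally symmetric. We call their cross sections of minimal and maximal radius \emph{necks} and \emph{bulges}. Solutions with several ends were constructed for $k=1$ by Schoen \cite{S} and by Mazzeo and Pacard \cite{MP}, and for $k\ge2$ by Mazzieri and Ndiaye \cite{MN}; see also \cite{SS}.

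Connected sums provide further examples. For $k=1$ they were treated by Joyce \cite{J} and by Mazzeo, Pollack and Uhlenbeck \cite{MPU}. Catino and Mazzieri \cite{CM} glued closed nondegenerate solutions for $2k<n$. The closest result to ours is that of Mazzieri and Segatti \cite{MS}: a connected sum of finitely many Delaunay type solutions carries complete solutions which converge smoothly to the given ones away from the gluing points. Their proof depends on the explicit structure of the ends. The correction is global, and it moves the ends within a finite dimensional family.

For $k=1$, the method of Corvino \cite{Co} localizes such constructions in regions without static potentials \cite{CIP}. In this way Chru\'sciel, Pacard and Pollack \cite{CPP} attached exactly Delaunay ends with small parameter to generic metrics; see also \cite{CP}. The Delaunay metrics themselves are static, so that they do not satisfy this hypothesis. For $k\ge2$ there is a local surjectivity theorem for $\sigma_2$ on closed manifolds \cite{SA}, but we know of no localized gluing theorem in the literature.

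To state our results, consider a finite or countable family $(M_i,g_i)$ of complete connected $n$-dimensional solutions, with nonempty sets $\Sigma_i\subset M_i$ of \emph{gluing points}. Their union $\Sigma$ is divided into pairs. We assume that distinct points of the same $\Sigma_i$ are at distance at least $d_0>0$, with $d_0$ independent of $i$. This is automatic if $\Sigma$ is finite. The connected sum $M_\e$ is formed by removing a small ball contained in $B(p,\e)$ around each $p\in\Sigma$, and joining the two boundary spheres of each pair by a \emph{tube} $[0,1]\times\Sp$.

\begin{thm}\label{t1}
Let $2\le2k<n$, let the $(M_i,g_i)$ be Delaunay type solutions, and let each $\Sigma_i$ be finite. Let $U_i\supset\Sigma_i$ be open sets, every component of which meets a neck or a bulge. Then, for all small $\e>0$, $M_\e$ carries a complete solution $\widetilde g_\e$ such that, for every $i$,
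$$\widetilde g_\e=g_i\quad\text{on $M_i$ outside a fixed compact subset of } U_i ,$$
and $\widetilde g_\e\to g_i$ in $C^\infty$ on compact subsets of $M_i\setminus\Sigma_i$ as $\e\to0$.
\end{thm}

In particular, all the ends of the summands are preserved isometrically. If a gluing point lies on a neck or a bulge, an arbitrarily small ball around it suffices. For any other point, an arbitrarily thin neighborhood of an arc suffices.

A \emph{static potential} on an open set $U$ is a function in the kernel of the formal adjoint of the linearization of $g\mapsto\sigma_k(g)$ on $U$. Theorem \ref{t1} is a case of the following result, in which only \emph{positive} static potentials play a role.

\begin{thm}\label{t2}
Let $2\le2k<n$, and let the $(M_i,g_i)$ be arbitrary complete solutions. For all small $\e>0$, $M_\e$ carries a complete solution $\widetilde g_\e$ with the following properties.
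\begin{itemize}
\item[(a)] $\widetilde g_\e\to g_i$ in $C^\infty$ on compact subsets of $M_i\setminus\Sigma_i$. Outside the tubes, $(1-\e)g_i\le\widetilde g_\e\le(1+\e)g_i$, and each tube has diameter at most $\e$.
\item[(b)] Suppose that, for some of the indices $i$, the set $\Sigma_i$ is finite and we are given an open set $U_i\supset\Sigma_i$, no component of which carries a positive static potential. Then, for these indices, $\widetilde g_\e=g_i$ on $M_i$ outside a fixed compact subset of $U_i$.
\end{itemize}
\end{thm}

The summands need not be conformally flat, nondegenerate, or of bounded geometry. As noted in \cite{CM}, the range of $k$ cannot be enlarged: if $2k\ge n$, admissible metrics have positive Ricci curvature \cite{GVW}, so that $\mathbb{RP}^n\sharp\,\mathbb{RP}^n$ has none.

The main tool is an exact prescription theorem. Call a smooth function $s\ge0$ \emph{soft} if on each compact set there are constants $C_j$ with $|ds|\le C_js^{1-1/j}$ for all $j\ge1$. Positive smooth functions and the usual exponential bump functions are soft.

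\begin{thm}\label{t3}
Let $n\ge3$ and $1\le k\le n$. Let $g$ be an admissible metric on a manifold $M$, and let $\psi>0$ be a smooth function such that $\sigma_k(g)-\psi$ is soft. For every continuous function $\e>0$ there is a smooth admissible metric $g'$ with
$$\sigma_k(g')=\psi,\qquad |g'-g|_g<\e,\qquad g'=g\ \text{ on }\{\sigma_k(g)=\psi\}.$$
\end{thm}

\begin{maincor}\label{c4}
Let $2\le2k<n$, and let $X$ be a closed connected $n$-manifold with an admissible metric, for example $\mathbb S^n$. Given any $N\ge1$ Delaunay type solutions, the complement of $N$ points in $X$ carries a complete solution whose ends are isometric to ends of the given ones.
\end{maincor}

Unlike the metrics of \cite{MS}, ours are not conformally flat. This is unavoidable in Theorem \ref{t1}. Indeed, a conformally flat solution is real analytic. If it is complete and simply connected and contains an open piece of a Delaunay metric, it is therefore isometric to that metric. We leave two questions open. We do not prove that the hypothesis in Theorem \ref{t2}(b) is necessary. Moreover, for $k\ge2$ we do not know whether every complete solution satisfies it with $U_i=M_i$; see Remark \ref{r:static}.

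We now describe the proof. We first raise the curvature slightly. A duality argument shows that this can be done with compact support when there is no positive static potential. The excess leaves room for a tube, which we insert as in Gromov and Lawson \cite{GL} and Guan, Lin and Wang \cite{GLW}. These approximate solutions are built in Section \ref{s:as}. The excess is then removed by rapidly oscillating perturbations. They solve the linearized equation to high order (Section \ref{s:lin}) and lower the curvature through their quadratic term. An iteration makes the result exact and smooth (Section \ref{s:nl}). The linearized operator is never inverted, and this is why no information at infinity is needed.

Several ideas are borrowed. For $k=1$, the approximate form of Theorem \ref{t3} is due to Lohkamp \cite{L}, and was reproved by convex integration in \cite{ART}. Exact forms appeared recently \cite{W,EP,LF}, and we claim no novelty for Theorem \ref{t3} when $k=1$. Czimek and Rodnianski \cite{CR} used the quadratic effect of oscillations to overcome linear obstructions to gluing. Our iteration follows Nash \cite{N}, with K\"all\'en's device \cite{K} for choosing the amplitude, and Section \ref{s:large} uses Gromov's convex integration \cite{G}.

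\section{Notations and preliminaries}

We identify symmetric bilinear forms and endomorphisms by means of the metric, and write $X\cdot Y=\tr(XY)$. Let $\Gamma$ be the cone where $\sigma_1,\dots,\sigma_k>0$, and set
$$f=2\tbinom nk^{-1/k}\sigma_k^{1/k},\qquad F(g)=f(A_g).$$
Then \eqref{eq} reads $F(g)=1$, and $F(cg)=F(g)/c$ for constants $c>0$.

We use the following standard facts \cite{Ga}. The cone $\Gamma$ is convex, and is a component of $\{\sigma_k>0\}$. On it $f$ is concave and homogeneous of degree one, hence superadditive. For $A\in\Gamma$, the derivative $T=Df(A)$ is positive definite, $T\cdot A=f(A)$, and $T\cdot B>0$ for $B\in\Gamma$. For any symmetric $B$ we have $\sigma_k(A+tB)=\sigma_k(A)\prod_{i=1}^k(1+t\mu_i)$ with real $\mu_i$. A direct computation gives
\begin{equation}\label{cyl}
\operatorname{diag}(-1,1,\dots,1)\in\Gamma\quad\text{if } 2k<n .
\end{equation}

\begin{lem}\label{l:conc}
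Let $k\ge2$. The sets $\{A\in\Gamma: f(A)\ge c,\ \tr A\le C\}$ with $c>0$ are compact. If $A\in\Gamma$, $B\ne0$ and $Df(A)\cdot B=0$, then $D^2f(A)(B,B)<0$.
\end{lem}

\begin{proof}
On $\Gamma$ we have $\sigma_2>0$, hence $|A|<\tr A$. This gives the first claim, and shows that $\Gamma$ contains no line. In the second claim $\sum\mu_i=0$, so that $D^2f(A)(B,B)=-f(A)\sum\mu_i^2/k$. If all the $\mu_i$ vanished, the line $A+tB$ would lie in $\Gamma$.
\end{proof}

In coordinates, $A_g$ is affine in the second derivatives of $g$. Given a covector $\xi\ne0$, call a symmetric tensor $E$ \emph{transverse} if $\tr E=0$ and $E(\xi^\sharp,\cdot)=0$. From
\begin{equation}\label{dric}
DRic_g(h)_{ij}=\tfrac12\big(\nabla^l\nabla_ih_{jl}+\nabla^l\nabla_jh_{il}-\Delta h_{ij}-\nabla_i\nabla_j\tr h\big)
\end{equation}
one sees that, for transverse $E$, adding $\xi\otimes\xi\otimes(E+cg)$ to $\partial^2g$ changes $A_g$ by
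\begin{equation}\label{symb}
-\tfrac{|\xi|^2}{2(n-2)}\,E-\tfrac c2\,\xi\otimes\xi .
\end{equation}
We also recall the conformal law
\begin{equation}\label{conf}
A_{e^{2w}g}=A_g-\nabla^2w+dw\otimes dw-\tfrac12|dw|^2g .
\end{equation}

Let $g$ be a solution. Then $DF_g(2wg)=-T\cdot\nabla^2w-2w$. A static potential $\varphi$ on $U$ is characterized by $\int\varphi\,DF_g(h)\,dv_g=0$ for all $h$ with compact support in $U$. In particular it satisfies the elliptic equation
\begin{equation}\label{trace}
\nabla_i\nabla_j(T^{ij}\varphi)+2\varphi=0 .
\end{equation}
Thus distributional static potentials are smooth, and nonnegative ones obey the strong maximum principle and the Harnack inequality.

Softness is a local property, and it is preserved by sums and products. For smooth $\rho$ and an integer $m\ge0$, the function equal to $\rho^{-m}e^{-1/\rho}$ on $\{\rho>0\}$ and to zero elsewhere is soft. Hence there are soft partitions of unity subordinate to any open cover. A family is \emph{uniformly soft} if the constants $C_j$ can be chosen the same for all its members.

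\section{Delaunay type metrics on $\R\times\Sp$}\label{s:del}

In this section $2k<n$. Consider $g=dt^2+r(t)^2d\theta^2$, where $d\theta^2$ is the round metric. The planes tangent to the spheres have curvature $K=(1-\dot r^2)/r^2$, and those containing $\partial_t$ have curvature $K_1=-\ddot r/r$. Therefore
$$A_g=\tfrac K2\,(g-dt^2)+\big(K_1-\tfrac K2\big)dt^2 .$$
If $K>0$ and $\sigma_k(g)>0$, the metric is admissible. Where $\dot r\ne0$, writing $'=d/dr$, we have $K_1=K+rK'/2$ and
\begin{equation}\label{rad}
F(g)^k=\frac{(r^nK^k)'}{n\,r^{n-1}} .
\end{equation}
For $0<\eta<(\frac{n-2k}n)^{1/2k}$ put $H=\eta^{n-2k}-\eta^n$. The Delaunay type solution $D_\eta$ of \cite{CHY,MS} is given by
$$K^k=1+Hr^{-n},\qquad \dot r^2=1-r^2K .$$
The function $r$ oscillates between the two positive roots $\eta<\eta^+$ of $r^{n-2k}-r^n=H$. These roots are simple, so that $\ddot r\neq0$ on the necks and bulges. Since $K'\ne0$, we have $K_1\ne K$ everywhere.

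\begin{lem}\label{l:del}
A connected open set $U\subset D_\eta$ carries a positive static potential if and only if it meets no neck and no bulge.
\end{lem}

\begin{proof}
Define $S$ by $T=(n-2)S+(\tr S)g$. By \eqref{dric}, $DF_g(h)=\Pi^{abij}\nabla_a\nabla_bh_{ij}$ up to terms of order zero, where $\Pi$ is symmetric in $a,b$ and acts on symmetric tensors by
$$\Pi(X)=\tfrac12\big(SX+XS-(\tr X)S-(S\cdot X)g\big).$$
The tensor $\Pi$ is a symmetrization of the Kulkarni--Nomizu product of $S$ and $g$, whose Ricci contraction is $T$. The divergence of this product is a rotationally invariant $3$-tensor, skew in two indices. It is thus a multiple of $g\wedge dt$, and is determined by its trace, which is proportional to $\operatorname{div}T$. This trace vanishes because $g$ is conformally flat and $F$ is constant \cite{V}. Hence $\Pi$ is divergence free, and the static equation has the form $\Pi(\nabla^2\varphi)=\varphi Z$, with $Z$ rotationally invariant.

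We claim that $\Pi$ is invertible. Denote radial and tangential eigenvalues by the indices $1$ and $2$. Then
$$(n-1)(S_1+S_2)=T_1>0,\qquad 2(n-2)(n-1)S_2=(n-1)T_2-T_1>0,$$
the last inequality by \eqref{cyl}. If $\Pi(X)=0$, then in an adapted frame $(S_i+S_j)X_{ij}=0$ for $i\ne j$, and $\sum_{i\ne j}(S_i+S_j)X_{ii}=0$ for every $j$. The equation for $j=1$ gives $\sum_{i>1}X_{ii}=0$. The others become $(S_1+S_2)X_{11}=2S_2X_{jj}$, and it follows that $X=0$. Consequently every static potential satisfies
$$\nabla^2\varphi=\varphi B,\qquad B=b_1(t)\,dt^2+b_2(t)\,(g-dt^2).$$

Let $\varphi>0$ be static. Take a unit vector $X$ tangent to the sphere, and a unit vector $Y\perp X$ which is either tangential or radial. The quantities $(\nabla_XB)(Y,Y)$ and $(\nabla_YB)(X,Y)$ vanish, by the reflection that reverses $X$. The Ricci identity thus gives
$$B(Y,Y)\,X\varphi=-\sec(X,Y)\,X\varphi .$$
If $X\varphi\ne0$ at some point, then $b_1=-K_1$ and $b_2=-K$ there, so that $B+2A_g=(K_1-K)dt^2$. But \eqref{trace} gives $T\cdot(B+2A_g)=0$, a contradiction. Hence $\varphi$ locally depends only on $t$. By symmetry, this function of $t$ is static on a whole slab.

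Now vary $g$ in the direction $h=-\omega(t)dt^2$, and put $\chi=r^{n-2}K^{k-1}\omega$. The variation of $K$ is $-\omega\dot r^2/r^2$, so \eqref{rad} gives
$$DF_g(h)=-\frac{\dot r\dot\chi+2\ddot r\chi}{n\,r^{n-1}} .$$
For a function of $t$, the $dt^2$ component of the static equation is therefore $\ddot r\varphi=\dot r\dot\varphi$. This forces $\varphi=0$ where $\dot r=0$, and proves one implication.

Conversely, $\dot r$ satisfies this component. It also satisfies \eqref{trace}, because $\operatorname{div}T=0$ and $2\dot rg$ is the Lie derivative of $g$ along $r\partial_t$. By symmetry the remaining components follow, so $\dot r$ is static.
\end{proof}

\begin{rem}\label{r:static}\rm
A connected solution with an end smoothly asymptotic to $D_\eta$ has no positive static potential. Otherwise, by the Harnack inequality, normalized translates would subconverge to one on $D_\eta$. So Theorem \ref{t2}(b) applies to such summands with $U_i=M_i$. When $k=1$ it applies to all complete summands. In that case a positive static potential gives $Ric-\varphi^{-1}\nabla^2\varphi=ng$, which forces compactness \cite{Q}, and integrating \eqref{trace} gives a contradiction.
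\end{rem}

\begin{lem}\label{l:cap}
For every $\eta$ there is an admissible metric on $\R^n$, isometric to an end of $D_\eta$ outside a compact set, for which $F-1$ is soft and not identically zero.
\end{lem}

\begin{proof}
Let $m(r)$ increase from $0$ to $H$, with $m'$ soft and compactly supported in $(\eta,\eta^+)$. Put $K^k=1+m(r)r^{-n}$. On $(0,\eta^+)$ we have $m<r^{n-2k}-r^n$, that is, $r^2K<1$. The metric $(1-r^2K)^{-1}dr^2+r^2d\theta^2$ is round near $r=0$ and agrees with $D_\eta$ near $r=\eta^+$. We continue it by $D_\eta$ beyond this bulge. By \eqref{rad}, $F^k=1+m'/(nr^{n-1})$, so that $F-1$ is $m'$ times a positive smooth function.
\end{proof}

\section{Approximate solutions}\label{s:as}

Our approximate solutions are metrics with a soft \emph{excess} $F-1$. The first lemma creates an excess with compact support, and the second uses an excess to open a tube.

\begin{lem}\label{l:raise}
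Let $(M,g)$ be a solution, let $U\subset M$ be a connected open set without positive static potentials, and let $\Sigma\subset U$ be finite. There are an open set $\Omega$ with $\Sigma\subset\Omega\Subset U$ and a smooth tensor $h$ vanishing outside $\Omega$ with the following property. For small $\tau>0$, the functions $s_\tau=F(g+\tau h)-1$ are uniformly soft, and are positive exactly on $\Omega$.
\end{lem}

\begin{proof}
If $U$ is compact, take $\Omega=U$ and $h=-g$. Otherwise exhaust $U$ by smooth connected relatively compact domains containing $\Sigma$. If each had a positive static potential, the Harnack inequality and elliptic estimates would produce one on $U$. So one of these domains, $\Omega$, has none.

Write $\Omega=\{\rho>0\}$ with $d\rho\neq0$ on $\partial\Omega$. Let $v=e^{-1/\rho}$ and $s_*=\rho^{-4}v$ on $\Omega$, both extended by zero. Then
$$\omega:=DF_g(-2vg)=T\cdot\nabla^2v+2v=s_*\big(T(d\rho,d\rho)+O(\rho)\big)$$
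is positive in $\Omega$ near the boundary. Hence the convex set
$$\mathcal C=\{\phi\in C_c^\infty(\Omega):\ \phi+\omega>0\text{ in }\Omega\}$$
is nonempty. It meets every line in an open set.

Suppose that $\mathcal C$ is disjoint from the subspace $\{DF_g(h_0):h_0\in C^\infty_c(\Omega)\}$. By the Hahn--Banach theorem, some linear functional vanishes on this subspace and is positive on $\mathcal C$. Since $\mathcal C$ is stable under adding nonnegative functions, the functional is a nonzero nonnegative measure. It is then a positive static potential on $\Omega$, which is impossible.

Thus there is $h_0\in C_c^\infty(\Omega)$ such that $h=h_0-2vg$ satisfies $DF_g(h)>0$ in $\Omega$. The $2$-jet of $h$ is $s_*$ times a quantity which is smooth on $\overline\Omega$. By Taylor's formula $s_\tau=\tau a_\tau s_*$, where $a_\tau(x)$ is smooth in $(\tau,x)$ up to the boundary. Moreover $a_0=DF_g(h)/s_*$ is positive on $\overline\Omega$. The claim follows.
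\end{proof}

\begin{lem}\label{l:tube}
Let $2k<n$, and let $g$ be admissible with $F(g)>1$ at $p$. For every small $r_0$, and then every sufficiently small $\rho>0$, there is an admissible metric with $F>1$ on a spherical shell in $B(p,r_0)$ with the following properties. The outer boundary of the shell is $\partial B(p,r_0)$, and near it the metric equals $g$. Near the inner boundary it is the cylinder $\rho^2(dt^2+d\theta^2)$. Its diameter is $O(r_0)$.
\end{lem}

\begin{proof}
Let $r$ be the distance from $p$, $t=-\log r$ and $t_0=-\log r_0$. Let $w=w(t)$ with $\alpha=\dot w\in[0,1]$. Since $\nabla^2r=r^{-1}(g-dr^2)+O(r)$, formula \eqref{conf} gives
$$A_{e^{2w}g}=A_g+r^{-2}\Big[\big(\alpha-\tfrac{\alpha^2}2\big)(g-2dr^2)-\dot\alpha\,dr^2\Big]+O(\alpha).$$
By \eqref{cyl} there is $\kappa>0$ with the following property. If $0\le\dot\alpha\le\kappa\alpha$ and $r_0$ is small, then $A_{e^{2w}g}-A_g$ is $\alpha r^{-2}$ times an element of a fixed compact subset of $\Gamma$. In that case $e^{2w}g$ is admissible, and by superadditivity, for some fixed $c>0$,
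\begin{equation}\label{tube}
F(e^{2w}g)>e^{-2w}(1+c\,\alpha r^{-2}).
\end{equation}

Fix a smooth function $\alpha_*$ with $0\le\dot\alpha_*\le\kappa\alpha_*$, equal to $e^{\kappa t}$ for $t\le-1$ and to $1$ for $t\ge1$. Let $\chi\in[0,1]$ be a cutoff which vanishes for $t\le t_0+1$ and equals $1$ for $t\ge t_0+2$. For large $t_1$, take $\alpha(t)=\chi(t)\alpha_*(t-t_1)$ and $w(t_0)=0$.

On $[t_0,t_0+2]$ we have $w\to0$ smoothly as $t_1\to\infty$, so the metric is admissible with $F>1$. On $[t_0+2,t_1+3]$ we have $w\le C\alpha$, with $C$ depending only on $\alpha_*$. If $cr_0^{-2}\ge e^{2C}$, then $1+c\alpha r^{-2}\ge e^{2C\alpha}$, and \eqref{tube} gives $F>1$.

On $[t_1+1,t_1+3]$ the metric is $\rho^2r^{-2}g$, where $\rho=re^w$ is constant. This constant depends continuously on $t_1$ and tends to zero, so it takes every small value. On this region $r^{-2}g$ tends in $C^2$ to the cylindrical metric, which is admissible by \eqref{cyl}. We can therefore cut off to the exact cylinder for $t\ge t_1+2$, keeping admissibility and $F\ge c'\rho^{-2}>1$. The diameter bound follows from $0\le w\le C$.
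\end{proof}

Two such shells with the same $\rho$, joined along their inner boundaries, form a tube on which $F>1$.

\section{Analysis of the linearized operator}\label{s:lin}

\subsection{Structure of the operator}

We work in a chart. For $u:\R^n\to\R^d$, let $\|u\|_m$ be the supremum of the length of the $m$-jet $j^mu$. Consider an operator $P[u](x)=P(x,j^2u(x))$, where $P(x,z)$ is smooth on $\mathcal O\times\{|z|<c\}$ and $\mathcal O\subset\R^n$ is open. The Taylor expansion at $(x,z)$ reads
$$P(x,z+j^2h)=P(x,z)+Lh+Q(h,h)+O(|j^2h|^3),$$
$$Lh=\sum_{|\alpha|\le2}L_\alpha\partial^\alpha h,\qquad Q(h,h)=\sum_{|\alpha|,|\beta|\le2}Q_{\alpha\beta}(\partial^\alpha h,\partial^\beta h).$$
Let $\ell$ be the coefficient of $\partial_1^2$ in $L$, a linear form on $\R^d$. We assume that there are $\nu\in\{2,4\}$ and smooth $\R^d$-valued functions $G,E$ of $(x,z)$ such that:
\begin{itemize}
\item[(H1)] $\ell(G)=1$ and $\ell(E)=0$.
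\item[(H2)] $Q_{\alpha\beta}=0$ for $|\alpha|+|\beta|>\nu$. With $E$ and the coefficients frozen at $(x,z)$, the mean value of $Q(E\cos\lambda x_1,E\cos\lambda x_1)$ over a period is $-\lambda^\nu$ plus lower powers of $\lambda$.
\end{itemize}

\begin{lem}\label{l:struct}
Write $F(g)=\mathcal F(j^2g)$ in coordinates. If $k\ge2$, then $\mathcal F$ satisfies {\rm(H1)} and {\rm(H2)} with $\nu=4$ on the set of admissible $2$-jets. If $k=1$, it satisfies them with $\nu=2$ on the set of all $2$-jets of metrics. In both cases $G$ and $E$ are smooth functions of the jet.
\end{lem}

\begin{proof}
Let $\xi=dx_1$, and let $\omega_1,\dots,\omega_n$ be the $g$-orthonormal coframe obtained from $dx_1,\dots,dx_n$ by the Gram--Schmidt process. The tensors
\begin{equation}\label{pol}
E_1=\omega_2\otimes\omega_2-\omega_3\otimes\omega_3,\qquad E_2=\omega_2\otimes\omega_3+\omega_3\otimes\omega_2
\end{equation}
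are transverse. By \eqref{symb}, $\ell(g)=-\frac12T(\xi,\xi)\ne0$. Put $G=g/\ell(g)$ and $E=E_1-\ell(E_1)G$, so that (H1) holds. It suffices to show that the coefficient of $\lambda^\nu$ in (H2) is negative, since we can then rescale $E$.

Let $k\ge2$. The change $B$ of the Schouten tensor associated with $E$ by \eqref{symb} is nonzero, and $T\cdot B=\ell(E)=0$. The coefficient of $\lambda^4$ is $\frac14D^2f(A)(B,B)$, which is negative by Lemma \ref{l:conc}.

Let $k=1$. Then $E=E_1$, and $\mathcal F=R/(n(n-1))$ has the form $a(g)\cdot\partial^2g+b(g)(\partial g,\partial g)$. So $Q$ has total order at most two, and its terms of total order two depend only on the value of $g$. We may thus compute at a constant metric. For $dt^2+\gamma(t)$ with flat slices,
$$R=-\tr(\gamma^{-1}\ddot\gamma)+\tfrac34|\gamma^{-1}\dot\gamma|^2-\tfrac14(\tr\gamma^{-1}\dot\gamma)^2 .$$
For $\gamma=I+h$ with $\tr h=0$, the quadratic part is $h\cdot\ddot h+\frac34|\dot h|^2$. For $h=E\cos\lambda x_1$ its mean is $-\frac18\lambda^2|\xi|^2|E|^2$.
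\end{proof}

\subsection{Oscillating solutions}

Let $1\le\mu\le\lambda$ and $\kappa=\mu/\lambda$. For functions $a$ and $w>0$ on an open set $W\subset\R^n$, we write
$$a\lesssim w\qquad\text{if}\qquad|\partial^\alpha a|\le C_\alpha\,\mu^{|\alpha|}w\ \text{ on }W .$$
Each use of this notation involves only finitely many $\alpha$.

\begin{lem}\label{l:wkb}
Suppose that $L_\alpha$ and $G$ are functions on $W$ with $L_\alpha,G\lesssim1$ and $\ell(G)=1$. For $p=1,2$ and every integer $J\geq1$ there is a linear differential operator $\mathcal R_p$ such that, whenever $v:W\to\mathbb C^d$ satisfies $v\lesssim w$,
$$\mathcal R_pv-v\lesssim\kappa w,\qquad
\lambda^{-2}e^{-ip\lambda x_1}L\big(e^{ip\lambda x_1}\mathcal R_pv\big)+p^2\ell(v)\lesssim\kappa^Jw .$$
\end{lem}

\begin{proof}
By the Leibniz rule, $L(e^{ip\lambda x_1}a)=\lambda^2e^{ip\lambda x_1}(-p^2\ell(a)+\kappa L_pa)$, where $L_p$ is a differential operator such that $a\lesssim w$ implies $L_pa\lesssim w$. Put $\mathcal R_p=\sum_{j=0}^J(\kappa p^{-2}GL_p)^j$. Since $\ell(G)=1$, the sum telescopes:
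$$(-p^2\ell+\kappa L_p)\mathcal R_pv=-p^2\ell(v)+\kappa L_p(\kappa p^{-2}GL_p)^Jv .\qedhere$$
\end{proof}

\section{Nonlinear analysis}\label{s:nl}

Let $P$ satisfy (H1) and (H2), and let $s\in C_c^\infty(\mathcal O)$ be soft. We assume that there are constants $\Lambda_1\le\Lambda_2\le\cdots$ such that the derivatives of order at most $j$ of $P,G,E,s$ are bounded by $\Lambda_j$, and $|ds|\le\Lambda_js^{1-1/j}$.

\begin{pro}\label{p:local}
Given $m\ge2$ and $\e>0$, there are an integer $j_0=j_0(m,n)$ and a number $\delta_0>0$, depending only on $m,\e,n,d,c$ and $\Lambda_{j_0}$, with the following property. If $\sup s\le\delta_0$, there is $u\in C^\infty(\R^n,\R^d)$, vanishing with all its derivatives on $\{s=0\}$, such that $\|u\|_m\le\min(\e,c/2)$ and
$$P[u]=P[0]-s .$$
\end{pro}

\subsection{One step of the iteration}

Write $s_u=s+P[u]-P[0]$ for the excess left by $u$. For an integer $J\ge1000$, we say that $(u,\delta)$ is \emph{$J$-good} if
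$$u\in C_c^\infty(\{s>\delta\}),\qquad\|u\|_2\le c/2,\qquad\|u\|_{J+2}\le\delta^{-24},$$
\begin{equation}\label{good}
\tfrac12\min(s,\delta)\le s_u\le4\min(s,\delta).
\end{equation}

\begin{lem}\label{l:step}
There is $\delta(J)>0$, depending only on $J,n,d,c$ and $\Lambda_j$ for one index $j=j(J,n)$, such that the following holds. If $(u,\delta)$ is $J$-good, $\delta\le\delta(J)$ and $\delta'=\delta^{6/5}$, then there is $h\in C^\infty_c(\{s>\delta'\})$ such that $(u+h,\delta')$ satisfies \eqref{good} and
\begin{equation}\label{hest}
\|h\|_m\le\delta^{1/2-28m/J}\qquad(0\le m\le J+3).
\end{equation}
\end{lem}

\begin{proof}
All constants have the dependence allowed for $\delta(J)$, and $o(\cdot)$ refers to $\delta\to0$. Put
$$\mu=\delta^{-26/J},\qquad\lambda=\delta^{-28/J},\qquad\kappa=\mu/\lambda,\qquad\text{so that }\ \kappa^J=\delta^2 .$$

\emph{Smoothing.} Since $\|u\|_2\le c/2$, the chain rule and the interpolation inequalities give $\|s_u\|_J\le C(1+\|u\|_{J+2})\le C\delta^{-24}$. Fix a smooth kernel supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,J-1$. Let $\bar u$ and $\bar s$ be the mollifications of $u$ and $s_u$ at scale $1/\mu$. Then
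\begin{equation}\label{moll}
\|u-\bar u\|_2+\|s_u-\bar s\|_0\le C\mu^{-J}\delta^{-24}=C\delta^2 .
\end{equation}
Let $W=\{\bar s>3\delta'/2\}$. Because $s_u=s$ on $\{s\le\delta\}$, we have $W\subset\{s>\delta'\}$. From now on $L,Q,G,E$ are evaluated at $(x,j^2\bar u(x))$. Their coefficients are $\lesssim1$ on $W$.

The function $s^{1/J}$ is $\Lambda_J$-Lipschitz, and $1/\mu=o(\delta'^{1/J})$. Hence, for $x\in W$ and $|x'-x|\le1/\mu$, we have $s(x')\le2^Js(x)$. By \eqref{good} it follows that $0\le s_u(x')\le2^{J+3}s_u(x)$. Differentiating the kernel, we obtain $\bar s\lesssim s_u$ on $W$, where $s_u$ is comparable to $\bar s-\delta'$.

Fix a smooth $\chi_0:\R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Set
$$\rho=(\bar s-\delta')^{1/2},\qquad\chi=\chi_0(\bar s/\delta').$$
Then $\rho\lesssim\rho$, $\rho^2\le5\delta$ and $\chi\lesssim1$, and $\chi$ has compact support in $W$.

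\emph{The principal oscillation.} For a real function $b\lesssim\rho$ on $W$, let
$$h_1=\lambda^{-\nu/2}\Re\big(e^{i\lambda x_1}\mathcal R_1(bE)\big).$$
Since $\ell(E)=0$, Lemma \ref{l:wkb} gives $|Lh_1|\le C\lambda^2\delta^{5/2}$. By the same lemma and (H2),
$$Q(h_1,h_1)=\mathcal M(b)+\Re\big(Z(b)e^{2i\lambda x_1}\big),\qquad\mathcal M(b)=-b^2+\kappa\,\mathcal B(b,b).$$
Here $Z(b)\lesssim\rho^2$ is supported in $\supp b$. The real bilinear differential operator $\mathcal B$ satisfies $\mathcal B(b_1,b_2)\lesssim w_1w_2$ whenever $b_i\lesssim w_i$.

\emph{The amplitude.} Define $\gamma_0=1$ and
$$\gamma_{j+1}=\big(1+\kappa\rho^{-2}\mathcal B(\rho\gamma_j,\rho\gamma_j)\big)^{1/2},\qquad0\le j\le J .$$
By induction, $\gamma_j-1\lesssim\kappa$ and $\gamma_{j+1}-\gamma_j\lesssim\kappa^{j+1}$. Therefore
$$\mathcal M(\rho\gamma_J)=-\rho^2+\rho^2(\gamma_{J+1}^2-\gamma_J^2)=-\rho^2+O(\delta^3).$$
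We take $b=\chi\rho\gamma_J$. On the open set $\{\bar s>3\delta'\}$ we have $\chi=1$, and the last formula applies. On the rest of $W$ we have $\rho^2\le2\delta'$, so that $\mathcal M(b)=-\chi^2\rho^2+O(\kappa\delta')$. In both cases
$$\mathcal M(b)=-\chi^2\rho^2+o(\delta').$$

\emph{The second harmonic.} Let
$$h_2=\tfrac14\lambda^{-2}\Re\big(e^{2i\lambda x_1}\mathcal R_2(Z(b)G)\big),\qquad h=h_1+h_2 .$$
Then $Lh_2=-\Re(Z(b)e^{2i\lambda x_1})+O(\delta^3)$, and $\supp h\subset\supp\chi$. Moreover $\|h_1\|_m\le C\delta^{1/2}\lambda^{m-1}$ and $\|h_2\|_m\le C\delta\lambda^{m-2}$. This gives \eqref{hest} for small $\delta$.

\emph{The new excess.} By \eqref{moll} and Taylor's formula,
$$P[u+h]-P[u]=Lh+Q(h,h)+O(\delta^2+\|h\|_2^3)=\mathcal M(b)+O(\delta^{3/2}\lambda^6).$$
Since $J\ge1000$, we have $\delta^{3/2}\lambda^6\le\delta^{1.33}=o(\delta')$. Hence
$$s_{u+h}=(1-\chi^2)s_u+\chi^2\delta'+o(\delta').$$
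On $\{s>\delta'\}$ we have $s_u\ge\delta'$, and $s_u\le3\delta'+o(\delta')$ wherever $\chi<1$. Thus $\delta'/2\le s_{u+h}\le4\delta'$ on this set. On $\{s\le\delta'\}$ we have $s_{u+h}=s$.
\end{proof}

\subsection{Convergence of the scheme}

\begin{proof}[Proof of Proposition \ref{p:local}]
Let $J_0=\max(1000,112m)$, $\delta_{q+1}=\delta_q^{6/5}$ and $u_0=0$. Choose $\delta_0\le\min(\delta(J_0),1/10)$ so small that $\sum_q\delta_q^{1/4}\le\min(\e,c/2)$. The pair $(u_0,\delta_0)$ is $J_0$-good.

Suppose that $(u_q,\delta_q)$ is $J$-good for some $J\ge J_0$ with $\delta_q\le\delta(J)$. Let $h_q$ be given by Lemma \ref{l:step}, and put $u_{q+1}=u_q+h_q$. By \eqref{hest},
\begin{equation}\label{hq}
\|h_q\|_{J+3}\le\delta_q^{-28},\qquad\|h_q\|_{m'}\le\delta_q^{1/4}\quad\text{if }112m'\le J .
\end{equation}
Since $\delta_{q+1}^{-24}=\delta_q^{-28.8}\ge2\delta_q^{-28}$, the pair $(u_{q+1},\delta_{q+1})$ is again $J$-good.

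If we keep the same $J$ from step $q_1$ on, then $\|u_q\|_{J+3}\le\|u_{q_1}\|_{J+3}+2\delta_{q-1}^{-28}$. For large $q$ this is at most $\delta_q^{-24}$, and also $\delta_q\le\delta(J+1)$. At that point the pair is $(J+1)$-good, and we replace $J$ by $J+1$. In this way $J\to\infty$ along the iteration. By \eqref{hq}, the $u_q$ converge in every $C^{m'}$ to a map $u$ with $\|u\|_m\le\min(\e,c/2)$. Each $u_q$ vanishes near $\{s=0\}$, and $0\le s_{u_q}\le4\delta_q$. Hence $u$ has the required properties.
\end{proof}

\begin{cor}\label{c:small}
Let $g_\tau$ be admissible metrics which converge in $C^\infty$, as $\tau\to0$, to an admissible metric near a compact set $Y$. Let $s_\tau$ be uniformly soft functions, supported in $Y$, which tend to zero in $C^\infty$. For small $\tau$ there are admissible metrics $g'_\tau$ such that $F(g_\tau')=F(g_\tau)-s_\tau$, $g_\tau'=g_\tau$ on $\{s_\tau=0\}$, and $g_\tau'-g_\tau\to0$ in $C^\infty$.
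\end{cor}

\begin{proof}
Using a finite soft partition of unity and induction, we may assume that $Y$ lies in a chart. By Lemma \ref{l:struct}, Proposition \ref{p:local} applies to $P(x,z)=\mathcal F(j^2g_\tau(x)+z)$, with $c$ and each $\Lambda_j$ independent of small $\tau$. For every $m\ge2$ it gives a correction with $\|u\|_m\le1/m$ once $\tau$ is small enough. Let $m\to\infty$ slowly as $\tau\to0$.
\end{proof}

\subsection{Removing a large excess}\label{s:large}

\begin{proof}[Proof of Theorem \ref{t3}]
The difference of the $k$-th roots of two positive functions is their difference times a positive smooth function. We may therefore replace $\sigma_k$ by $F$ in the statement, and we put $s=F(g)-\psi$.

Let $(\zeta_j)$ be a locally finite soft partition of unity with compact supports in charts. We lower $F$ successively by $\zeta_1s,\zeta_2s,\dots$, with tolerances whose sum is less than $\e$. This process is locally finite. So we may assume that $s$ has compact support in an open set $\mathcal O$ which is relatively compact in a chart, and that $\e$ is constant.

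\emph{The case $k=1$.} For small $a>0$ put $\hat g(y)=g(ay)$, componentwise, and $\hat s(y)=a^2s(ay)$. Apply Proposition \ref{p:local} to $\hat s$ and $P(y,z)=\mathcal F(j^2\hat g(y)+z)$. The constants $c$ and $\Lambda_j$ are independent of $a\le1$, and $\sup\hat s\to0$ as $a\to0$. We obtain an arbitrarily small $u$ with $F(\hat g+u)=F(\hat g)-\hat s$. By scaling, $g'(x)=g(x)+u(x/a)$ satisfies $F(g')=\psi>0$.

\emph{The case $k\ge2$, first step.} We claim that there is a compact set $\mathcal K$ of admissible $2$-jets with the following property. For every $\delta>0$ there is a metric $g_1$, arbitrarily $C^0$-close to $g$ and equal to $g$ outside $\{s\ge2\delta\}$, whose $2$-jets over $\mathcal O$ lie in $\mathcal K$ and which satisfies
\begin{equation}\label{first}
\delta/2\le F(g_1)-\psi\le4\delta\quad\text{on }\{s>\delta\}.
\end{equation}

Let $A=A_g$, $\xi=dx_1$ and $e(\alpha)=E_1\cos\alpha+E_2\sin\alpha$, with $E_1,E_2$ as in \eqref{pol}. On $\{s>\delta\}$ we have $f(A)>\psi+\delta$. Since $e$ is trace free, the ray $A+\rho e$, $\rho>0$, leaves $\Gamma$. By concavity there is a unique $\rho=\rho(x,\alpha)>0$ with $A+\rho e\in\Gamma$ and $f(A+\rho e)=\psi+\delta$, and it is smooth. Reparametrize the circle by
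$$\vartheta=2\pi\int_0^\alpha\rho^{-1}\Big/\int_0^{2\pi}\rho^{-1}.$$
Then $\gamma(x,\vartheta)=\chi_0(s/\delta)\,\rho e$ has mean zero in $\vartheta$. Moreover $f(A+\gamma)\ge\psi+\delta$, with equality where $s\ge3\delta$.

As $\xi\otimes\xi$ has rank one,
$$\sigma_k(A+\gamma+b\,\xi\otimes\xi)=\sigma_k(A+\gamma)+bq,\qquad q=D\sigma_k(A+\gamma)\cdot\xi\otimes\xi>0 .$$
Let $\sigma^*(x)$ be the average of $\sigma_k(A+\gamma)$ in $\vartheta$ with weight $1/q$. Put
$$b=\big(\sigma^*-\sigma_k(A+\gamma)\big)/q,\qquad\beta=\gamma+b\,\xi\otimes\xi .$$
Then $b$ and $\beta$ have mean zero, and they vanish where $s\le2\delta$. Since $\sigma_k$ is positive on the segment from $A+\gamma$ to $A+\beta$, we have $A+\beta\in\Gamma$. The value $\psi^*=f(A+\beta)$ does not depend on $\vartheta$. It is at least $\psi+\delta$, with equality where $s\ge3\delta$. By Jensen's inequality it is at most $f(A)=\psi+s$. Hence $\psi+\delta\le\psi^*\le\psi+3\delta$.

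Because $\tr(A+\gamma)=\tr A$, Lemma \ref{l:conc} shows that $A+\gamma$ stays in a compact subset of $\Gamma$ independent of $\delta$. So $\gamma$ and $b$ are bounded independently of $\delta$, and $A+\beta$ also stays in such a compact subset. Let $\Phi(x,\vartheta)$ be the periodic tensor of mean zero with
$$\partial_\vartheta^2\Phi=-2(n-2)|\xi|^{-2}\gamma-2b\,g ,$$
extended by zero, and set $g_1=g+\lambda^{-2}\Phi(x,\lambda x_1)$. For fixed $\delta$ and $\lambda\to\infty$,
$$j^2g_1=j^2g+(0,0,\xi\otimes\xi\otimes\partial_\vartheta^2\Phi)+O(1/\lambda).$$
By \eqref{symb}, $A_{g_1}=A+\beta+O(1/\lambda)$. The claim follows on taking $\lambda$ large.

\emph{The case $k\ge2$, second step.} Near every point, $s_1=F(g_1)-\psi$ is either positive or equal to $s$. Thus $s_1$ is soft and has the same zero set as $s$, and $s_1\le4\delta$. For small $a>0$ consider
$$P\big(y,(z_0,z_1,z_2)\big)=\mathcal F\big(j^2g_1(ay)+(a^2z_0,az_1,z_2)\big),\qquad\hat s(y)=s_1(ay).$$
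There is $c>0$, depending only on $\mathcal K$, such that for $|z|<c$ the argument of $\mathcal F$ stays in a fixed compact set of admissible jets. Conditions (H1) and (H2) hold, since for $\nu=4$ they involve only derivatives in $z_2$.

Every derivative in $y$ produces a factor $a$. Hence, for each $j$, we can take $\Lambda_j$ to depend only on $j$ and $\mathcal K$, provided that $\delta\le1/4$ and $a$ is small in terms of $j$, $g_1$ and $s_1$. The threshold $\delta_0$ of Proposition \ref{p:local}, for $m=2$ and tolerance $1$, then depends only on $\mathcal K$. We choose first $\delta\le\delta_0/4$, then $g_1$, and finally $a$. The proposition gives $u$ with $\|u\|_2\le1$ such that
$$g'(x)=g_1(x)+a^2u(x/a)$$
is admissible and $F(g')=F(g_1)-s_1=\psi$. This metric equals $g$ on $\{s=0\}$, and it is as close to $g$ as we wish.
\end{proof}

\subsection{Proof of the gluing theorems}

\begin{proof}[Proof of Theorem \ref{t2}]
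Choose compact sets $Y_{i,\e}\subset M_i\setminus\Sigma_i$ such that every compact subset of $M_i\setminus\Sigma_i$ lies in $Y_{i,\e}$ for small $\e$. Fix $\e$. We first prepare each summand separately.

If $U_i$ is given as in (b), apply Lemma \ref{l:raise} to each component of $U_i$ which meets $\Sigma_i$. Let $h$ be the sum of the resulting tensors, and $\Omega_i\Subset U_i$ the union of the resulting domains. Otherwise let $h=-g_i$ and $\Omega_i=M_i$. In both cases the functions $s_\tau=F(g_i+\tau h)-1$ are uniformly soft, are positive exactly on $\Omega_i$, and tend to zero in $C^\infty$.

Write $1=\zeta+\zeta'$, where $\zeta$ and $\zeta'$ are soft, $\zeta$ has compact support in $M_i\setminus\Sigma_i$, and $\zeta=1$ on $Y_{i,\e}$. Apply Corollary \ref{c:small} to $g_i+\tau h$ and $\zeta s_\tau$. For small $\tau$ we obtain an admissible metric $g_i'$, equal to $g_i$ outside $\Omega_i$, such that
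$$F(g_i')=1+\zeta's_\tau,\qquad|g_i'-g_i|_{g_i}\le\e/3,\qquad\|g_i'-g_i\|_{C^m(Y_{i,\e})}\le\e\quad\text{for }m\le1/\e .$$
Its excess is soft, is positive at the gluing points, and vanishes on $Y_{i,\e}$ and outside $\Omega_i$.

For each pair of gluing points, use Lemma \ref{l:tube} to insert a tube of diameter at most $\e/2$, working in small balls on which the excess is positive. This gives an admissible metric on $M_\e$ with soft excess. Apply Theorem \ref{t3} to it, with $\psi=2^{-k}\binom nk$ and tolerance $\e/3$. The result is a solution $\widetilde g_\e$. It equals $g_i'$ on $Y_{i,\e}$ and $g_i$ outside $\Omega_i$, since the excess vanishes there. This proves (a) and (b).

It remains to check completeness. For small $\e$, distinct tubes are at distance at least $d_0/2$. So a curve of finite length meets only finitely many tubes. By (a), the rest of the curve lies in bounded subsets of finitely many summands. Hence the curve stays in a compact set.
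\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l:del}, the sets $U_i$ satisfy the hypothesis of Theorem \ref{t2}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
Scale the metric of $X$ so that $F>1$. For each of the given Delaunay parameters take the metric on $\R^n$ from Lemma \ref{l:cap}, and join it to $X$ by Lemma \ref{l:tube}, at a point where $F>1$. The resulting manifold is diffeomorphic to the complement of $N$ points in $X$, and its excess is soft with compact support. Theorem \ref{t3} removes the excess and leaves the ends unchanged.
\end{proof}

\end{document}
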